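\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\PX}{\mathsf{PXM}}
\newcommand{\X}{\mathsf{XM}}
\newcommand{\Hig}{\mathrm{Hig}}
\newcommand{\del}{\partial}
\newcommand{\av}{\boldsymbol{a}}
\newcommand{\mv}{\boldsymbol{m}}
\newcommand{\nv}{\boldsymbol{n}}
\newcommand{\pv}{\boldsymbol{p}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\iv}{\boldsymbol{1}}

\begin{document}

\title{The Peiffer Commutator as a Relative Commutator:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
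\maketitle

\setcounter{section}{-1}

\begin{abstract}
\noindent Everaert showed that his relative commutator of $\Omega$-groups recovers Higgins's commutator, Fr\"ohlich's central extensions and the Peiffer commutator of precrossed modules. We give a short, elementary proof of this result. In the Peiffer case, the long computation of the original argument is replaced by two applications of one commutator identity.
\end{abstract}

\section{Introduction}

The algebras in a \emph{variety of $\Omega$-groups} \cite{Higgins} are groups with further operations, for which $\{1\}$ is a subalgebra. Kernels of homomorphisms are called \emph{ideals}. Given such a variety $\Ac$ and a subvariety $\Bc$, Everaert \cite{E} attached to any two ideals $M$ and $N$ of an algebra $A\in\Ac$ a \emph{relative commutator} $[M,N]_{\Bc}$. He proved that it is Higgins's commutator when $\Bc$ consists of the abelian algebras, that $[N,A]_{\Bc}$ vanishes exactly for the $\Bc$-central extensions of Fr\"ohlich \cite{Froehlich}, and that it is the Peiffer commutator when $\Ac$ and $\Bc$ are the varieties of precrossed and of crossed modules. These statements are Propositions \ref{Higgins}, \ref{Froehlich} and \ref{Peiffer} below. The first two take a few lines, and the substance lies in the third.

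A \emph{precrossed module} $(C,G,\del)$ consists of a group $G$ acting on a group $C$ and a homomorphism $\del\colon C\to G$ with $\del({}^gk)=g\del(k)g^{-1}$. Its \emph{Peiffer elements} are
\[
\langle k,l\rangle=klk^{-1}({}^{\del k}l)^{-1}\qquad(k,l\in C),
\]
and it is a \emph{crossed module} when they are all trivial. Let $(K,S,\del)$ and $(L,T,\del)$ be \emph{normal} precrossed submodules, that is, kernels of morphisms out of $(C,G,\del)$. Their \emph{Peiffer commutator} is the normal closure in $KL$ of the elements $\langle k,l\rangle$ and $\langle l,k\rangle$ with $k\in K$ and $l\in L$. As in \cite{E}, we view it as a precrossed submodule with second component $\{1\}$.

The difficulty is to show that every term $v$ which vanishes on crossed modules satisfies $v(\mv\nv)=v(\mv)v(\nv)$ modulo the Peiffer commutator, for tuples $\mv$ in $M$ and $\nv$ in $N$. The proof in \cite{E} expands a particular term $v_0$ into a word of sixteen letters, rearranges this word through a long chain of equalities, and then passes from $v_0$ to general $v$.

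We expand no term. The group of terms in question is generated by commutators $[s,t]$, and we treat $s$ and $t$ as unknown functions. Like all terms, they are multiplicative on products $\mv\nv$ up to a factor in $M\wedge N$. Because this factor belongs to both ideals, the identity \eqref{split} below, which separates the contribution of $M$ from that of $N$, also removes it.

There is a second route to the Peiffer case, through categorical Galois theory. Everaert and Van der Linden \cite{EVdL} characterize the vanishing of $[M,N]_{\Bc}$ by the centrality of a double extension, and Everaert, Gran and Van der Linden \cite{EGVdL} describe higher central extensions of precrossed modules by Peiffer commutators. See \cite{DG,CDGM} for internal versions over a fixed base, and \cite{EG} for relative commutators of groups with respect to nilpotent and solvable groups. We use none of this theory. Our only outside input is the classical description of precrossed modules as $\Omega$-groups, which is already needed to state the result.

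The observations in Lemma \ref{basic}, the proofs of Propositions \ref{Higgins} and \ref{Froehlich}, and the translation in Lemma \ref{dictionary} are essentially Everaert's \cite{E}; they are included so that the proof is complete. The identity \eqref{split} is ordinary commutator calculus. Our contribution is the way it is used in the proof of Proposition \ref{Peiffer}.

\section{Definition and Two Basic Properties}

Let $F$ be the free algebra of $\Ac$ on countably many variables. Its elements are the \emph{terms}. Bold letters denote tuples, which are multiplied componentwise, and $\av\in A$ means that all entries of $\av$ lie in $A$. Padding $\av$ with $1$'s, we obtain a homomorphism $F\to A$, $f\mapsto f(\av)$. In particular, $f(\iv)=1$ for every term $f$. We write $W$ for the set of terms that vanish identically on every member of $\Bc$.

Throughout, $M$ and $N$ are ideals of an algebra $A\in\Ac$, with intersection $M\wedge N$ and join $M\vee N$.

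\begin{definition}[\cite{E}]\label{def}
The \emph{relative commutator} $[M,N]_{\Bc}$ is the smallest ideal of $M\vee N$ that contains
\[
v(\mv\nv)v(\nv)^{-1}v(\mv)^{-1}\qquad\text{and}\qquad v(\pv)
\]
for all $v\in W$, $\mv\in M$, $\nv\in N$ and $\pv\in M\wedge N$.
\end{definition}

\begin{lemma}\label{basic}
Let $\mv\in M$ and $\nv\in N$.
\begin{enumerate}
\item For each term $f$ there is $p\in M\wedge N$ with $f(\mv\nv)=f(\mv)\,p\,f(\nv)$.
\item If $w(\xv,\yv)\in W$ and $w(\xv,\iv)=1=w(\iv,\yv)$, then $w(\mv,\nv)\in[M,N]_{\Bc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $f(\mv)^{-1}f(\mv\nv)f(\nv)^{-1}$ becomes trivial both in $A/M$ and in $A/N$, which proves 1. For 2, the generator in Definition \ref{def} given by $w$ and the tuples $(\mv,\iv)\in M$ and $(\iv,\nv)\in N$ is $w(\mv,\nv)$.
\end{proof}

\section{The Three Particular Cases}

\subsection{Higgins's commutator}

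The subvariety $\Ac_{\Ab}$ of \emph{abelian} algebras is defined by the identities $f(\xv\yv)=f(\xv)f(\yv)$, where $f$ runs through all terms. Higgins's commutator $[M,N]_{\Hig}$ is the ideal of $M\vee N$ generated by all $f(\mv\nv)f(\nv)^{-1}f(\mv)^{-1}$ with $f\in F$, $\mv\in M$ and $\nv\in N$ (see \cite{Higgins}; this is the form used in \cite{E}).

\begin{proposition}\label{Higgins}
$[M,N]_{\Ac_{\Ab}}=[M,N]_{\Hig}$.
\end{proposition}

\begin{proof}
Lemma \ref{basic}(2) applies to $w(\xv,\yv)=f(\xv\yv)f(\yv)^{-1}f(\xv)^{-1}$ and gives $[M,N]_{\Hig}\leq[M,N]_{\Ac_{\Ab}}$. Conversely, the generators of the first kind in Definition \ref{def} are among Higgins's. The image of $M\wedge N$ in $(M\vee N)/[M,N]_{\Hig}$ satisfies the identities defining $\Ac_{\Ab}$, so the generators $v(\pv)$ also lie in $[M,N]_{\Hig}$.
\end{proof}

\subsection{Fr\"ohlich's central extensions}

Following \cite{Froehlich}, the inclusion $N\to A$ of an ideal is a \emph{$\Bc$-central extension} when $v(\nv\av)v(\av)^{-1}=1$ for all $v\in W$, $\nv\in N$ and $\av\in A$.

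\begin{proposition}\label{Froehlich}
The ideal $[N,A]_{\Bc}$ is generated by the elements $v(\nv\av)v(\av)^{-1}$. Hence it is trivial precisely when $N\to A$ is $\Bc$-central.
\end{proposition}

\begin{proof}
By definition it is generated by the elements $v(\nv\av)v(\av)^{-1}v(\nv)^{-1}$ and $v(\nv)$, hence also by the elements $v(\nv\av)v(\av)^{-1}$ and $v(\nv)$. The latter are the instances $\av=\iv$ of the former.
\end{proof}

\subsection{The Peiffer commutator}

From now on $\Ac$ is the variety $\PX$ of groups equipped with endomorphisms $d$ and $c$ such that $dd=cd=d$ and $dc=cc=c$. Its ideals are the normal subgroups stable under $d$ and $c$. Brackets without a subscript denote ordinary group commutators, with $[x,y]=xyx^{-1}y^{-1}$. For an ideal $M$ of $A$, put
\begin{align*}
M_d&=M\wedge\ker d=\{m\,d(m)^{-1}\mid m\in M\},\\
M_c&=M\wedge\ker c=\{m\,c(m)^{-1}\mid m\in M\}.
\end{align*}
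Both are normal subgroups of $A$.

The assignment $\Pc(A)=(A_d,d(A),c)$, with $d(A)$ acting by conjugation, is an equivalence from $\PX$ to the category of precrossed modules \cite{LR,Lo}. Under it, ideals correspond to normal precrossed submodules, and crossed modules correspond to the subvariety $\X$ of algebras with $[A_d,A_c]=\{1\}$. Thus $\X$ is defined by the identity $w(x,y)=1$, where
\[
w(x,y)=[x\,d(x)^{-1},\,y\,c(y)^{-1}].
\]

\begin{lemma}\label{dictionary}
The subgroup $P=[M_d,N_c]\,[M_c,N_d]$ is an ideal of $A$ contained in $M\wedge N$, and $\Pc(P)$ is the Peiffer commutator of $\Pc(M)$ and $\Pc(N)$.
\end{lemma}

\begin{proof}
The commutator of two normal subgroups is normal and lies in both. So $P$ is normal in $A$, lies in $M\wedge N$, and is killed by $d$ and $c$. It is therefore an ideal, and $\Pc(P)=(P,\{1\},c)$. For $k\in M_d$ and $l\in N_d$ we have
\[
\langle k,l\rangle=klk^{-1}c(k)l^{-1}c(k)^{-1}=[k\,c(k)^{-1},\,c(k)\,l\,c(k)^{-1}].
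\]
The map $k\mapsto k\,c(k)^{-1}$ takes $M_d$ onto $M_c$, since $u\in M_c$ is the image of $u\,d(u)^{-1}$. Moreover, conjugation by $c(k)$ permutes $N_d$. Hence the elements $\langle k,l\rangle$ generate $[M_c,N_d]$, and likewise the elements $\langle l,k\rangle$ generate $[N_c,M_d]$. Together they generate $P$, which is already normal.
\end{proof}

For $\Bc=\X$ we have
\begin{equation}\label{laws}
W=[F_d,F_c].
\end{equation}
Indeed, $[F_d,F_c]\leq W$ by the definition of $\X$. Conversely, $[F_d,F_c]$ is an ideal by Lemma \ref{dictionary}, and it contains all values of $w$ in $F$. So $F/[F_d,F_c]$ belongs to $\X$, and every element of $W$ has trivial image in it.

\begin{proposition}\label{Peiffer}
For all ideals $M$ and $N$ of an algebra $A\in\PX$,
\[
[M,N]_{\X}=[M_d,N_c]\,[M_c,N_d].
\]
Thus $\Pc$ takes $[M,N]_{\X}$ to the Peiffer commutator of $\Pc(M)$ and $\Pc(N)$.
\end{proposition}

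\begin{proof}
As above, call the right-hand side $P$. For $a\in M_d$ and $b\in N_c$, Lemma \ref{basic}(2) gives $[a,b]=w(a,b)\in[M,N]_{\X}$. The same argument with the term $[x\,c(x)^{-1},y\,d(y)^{-1}]\in W$ deals with $[M_c,N_d]$. Hence $P\leq[M,N]_{\X}$.

It remains to show that the ideal $P$ contains the generators in Definition \ref{def}. For $v\in W$ and $\pv\in M\wedge N$, equation \eqref{laws} gives $v(\pv)\in[M_d,N_c]\leq P$.

For the other generators, write $\equiv$ for congruence modulo $P$. Modulo $P$, the group $M_d$ commutes with $N_c$, and $M_c$ commutes with $N_d$. So for $a\in M_d$, $a'\in M_c$, $b\in N_d$ and $b'\in N_c$,
\begin{equation}\label{split}
[ab,a'b']\equiv aa'\,[b,b']\,a^{-1}a'^{-1}\equiv[a,a']\,[b,b'].
\end{equation}
The first step exchanges $b$ with $a'$, and $a^{-1}$ with $b'^{-1}$. The second uses $[b,b']\in N_d\wedge N_c$.

Fix $\mv\in M$ and $\nv\in N$, and let $v=[s,t]$ with $s\in F_d$ and $t\in F_c$. By Lemma \ref{basic}(1),
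\[
s(\mv\nv)=s(\mv)\,p\,s(\nv),\qquad t(\mv\nv)=t(\mv)\,q\,t(\nv)
\]
with $p,q\in M\wedge N$. All values of $s$ are killed by $d$ and all values of $t$ by $c$, so $p\in M_d\wedge N_d$ and $q\in M_c\wedge N_c$. Apply \eqref{split} twice, regarding $p$ and $q$ first as elements of $N$ and then as elements of $M$:
\begin{align*}
v(\mv\nv)&\equiv[s(\mv),t(\mv)]\,[p\,s(\nv),\,q\,t(\nv)]\\
&\equiv[s(\mv),t(\mv)]\,[p,q]\,[s(\nv),t(\nv)]\ \equiv\ v(\mv)\,v(\nv).
\end{align*}
The last step holds because $[p,q]\in[M_d,N_c]$.

Finally, $v\mapsto v(\mv\nv)$ and $v\mapsto v(\mv)v(\nv)$ both induce group homomorphisms $W\to A/P$. For the second map this is because $W\leq F_d\wedge F_c$, so that its two factors take their values in $M_d$ and in $N_c$, which commute modulo $P$. We have shown that the two homomorphisms agree on the commutators $[s,t]$, and these generate the group $W$ by \eqref{laws}. Therefore $v(\mv\nv)v(\nv)^{-1}v(\mv)^{-1}\in P$ for every $v\in W$.
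\end{proof}

The two consequences drawn in \cite{E} follow at once. By Proposition \ref{Froehlich}, an extension $N\to A$ is $\X$-central exactly when the Peiffer commutator of $\Pc(N)$ and $\Pc(A)$ is trivial. Also, a surjective homomorphism $h$ satisfies $h(M_d)=h(M)_d$ and $h(M_c)=h(M)_c$, so the formula in Proposition \ref{Peiffer} gives $h([M,N]_{\X})=[h(M),h(N)]_{\X}$.

\end{document}
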